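\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newtheorem{conj}{Conjecture}

\begin{document}
\title{\bf Vertices of Small Degree and Proofs of Conjectures of Nikoghosyan and Yamashita}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{140mm}
\small\noindent{\bf Abstract:}
Let $C$ be a longest cycle of a $k$-connected graph $G$ with $n$ vertices, minimum degree $\delta$ and connectivity $\kappa$. We prove that $|C|\geq k(\delta-k+3)-\kappa$ whenever $G-C$ contains a path on $k-2\geq1$ vertices. This bound is sharp and confirms a conjecture of Nikoghosyan. We also prove that $G-C$ has no path on $k-1$ vertices if $k\geq2$ and $\delta\geq\frac{n+\kappa+k(k-2)}{k+1}$, which is the minimum degree form of a 2008 conjecture of Yamashita. Each statement was known only in its first two cases. The main tool is a theorem on the position of the vertices of small degree in a connected graph, which builds on the Li--Ning strengthening of the Erd\H{o}s--Gallai Theorem. Along the way we remove the assumptions of large degree and large order from the results of Ma, Ning and Zhao on conjectures of Jung and Bondy.
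\end{minipage}
\end{center}

\section{Introduction}
Call a graph with at least two vertices \emph{$d$-path-connected} if any two of its vertices are joined by a path of length at least $d$. By a theorem of Erd\H{o}s and Gallai \cite{EG}, a 2-connected graph of minimum degree at least $d$ has this property. Li and Ning \cite{LN} showed that it is enough for slightly more than half of the vertices to have degree at least $d$, and they deduced Woodall's conjecture on long cycles. So a 2-connected graph that is not $d$-path-connected has many vertices of degree less than $d$. For long cycles in graphs of higher connectivity, one also needs these vertices to be joined to each other by long paths. Our first theorem supplies such paths, and it does not require 2-connectivity.

A \emph{weighting} of a graph $H$ is a function $w$ from $V(H)$ to the non-negative integers. We write $w(X)=\sum_{v\in X}w(v)$ and call $w(V(H))$ the \emph{total} of $w$. An \emph{$(X,Y)$-path} has one end in $X$ and the other in $Y$; it may be a single vertex. We say that $w$ is \emph{$d$-spread} if, for all non-empty subsets $X,Y$ of its support, $H$ has an $(X,Y)$-path with at least
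$$\min\left\{d,\ \frac{w(X)+w(Y)}{2}-1\right\}$$
vertices. Lowering weights preserves this property.

\begin{thm}\label{Thm:spread}
Let $d\geq1$, and let $H$ be a connected graph that has a path on $d$ vertices but no $d$-path-connected block. Let $Z\subseteq V(H)$ contain all vertices of degree less than $d$. Then $H$ has a $d$-spread weighting of total $d+1$ with support in $Z$. If $H$ has no path on $d+1$ vertices, it has such a weighting of total $d+2$.
\end{thm}

The total $d+1$ cannot be increased in general. Let $a\geq2$ and $d=2a-1$. The join $K_a\vee\overline{K_a}$ satisfies the hypothesis and has only $a$ vertices of degree less than $d$. A $d$-spread weighting gives each of them weight at most 2.

Our main application concerns the circumference $c(G)$. We write $n$, $\delta$ and $\kappa$ for the order, minimum degree and connectivity of $G$. Dirac \cite{D} proved that $c(G)\geq\min\{n,2\delta\}$ if $G$ is 2-connected. In 1981 it was found that a small cut, surprisingly, forces a longer cycle. Nikoghosyan \cite{N81} proved that $c(G)\geq\min\{n,3\delta-\kappa\}$ if $G$ is 3-connected. Likewise, a 2-connected graph with $\delta\geq(n+\kappa)/3$ is Hamiltonian (see H\"aggkvist and Nicoghossian \cite{HN}). The following conjectures extend these two theorems to all connectivities. We use the formulations recorded in \cite[Conjectures 4 and 3]{N10}.

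\begin{conj}[Nikoghosyan \cite{N10}]\label{Conj:N}
Let $k\geq3$, and let $C$ be a longest cycle of a $k$-connected graph $G$. If $G-C$ contains a path on $k-2$ vertices, then $|C|\geq k(\delta-k+3)-\kappa$.
\end{conj}

\begin{conj}[Yamashita \cite{Y}]\label{Conj:Y}
Let $k\geq2$, and let $C$ be a longest cycle of a $k$-connected graph $G$. If $\delta\geq\frac{n+\kappa+k(k-2)}{k+1}$, then $G-C$ contains no path on $k-1$ vertices.
\end{conj}

The theorems just quoted are the first case of each conjecture. The second cases are due to M.~Nikoghosyan and Zh.~Nikoghosyan \cite{NN} and to Yamashita \cite{Y}, respectively. We know of no proof of any further case, even for large $\delta$.

Two older conjectures have the same shape but do not involve $\kappa$. Jung \cite{J} conjectured that $|C|\geq k(\delta-k+2)$ if $G-C$ contains a path on $k-1$ vertices. The minimum degree form of a conjecture of Bondy \cite{B} says that $G-C$ has no path on $k$ vertices if $\delta\geq\frac{n+k(k-1)}{k+1}$. Ma, Ning and Zhao \cite{MNZ} recently proved the first for $\delta\geq6k$ and the second for $n\geq5k^2+7k$. Conjectures \ref{Conj:N} and \ref{Conj:Y} involve paths with one vertex fewer. For such a path, Jung's bound is only $(k-1)(\delta-k+3)$. Conjecture \ref{Conj:N} asks for $\delta-k+3-\kappa$ further vertices, so for fixed $\kappa$ it raises the coefficient of $\delta$.

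\begin{thm}\label{Thm:main}
Conjectures \ref{Conj:N} and \ref{Conj:Y} hold for all $k$ and for graphs of every order.
\end{thm}

The central step is an inequality in which $k$ does not appear.

\begin{thm}\label{Thm:core}
Let $G$ be a 2-connected non-Hamiltonian graph, and let $p$ be the largest number of vertices in a path that is disjoint from some longest cycle. Then
$$c(G)\geq(p+2)(\delta-p+1)-\kappa .$$
\end{thm}

An example from \cite{N10} shows that these results are sharp. Let $p\geq1$ and $2\leq\kappa\leq r$. To the join of $K_r$ with $r$ disjoint copies of $K_p$, add a clique on $r-\kappa+p$ new vertices, joined completely to $\kappa$ vertices of $K_r$. This graph has connectivity $\kappa$ and minimum degree $r+p-1$. A longest cycle has length $(p+2)r-\kappa$ and misses one copy of $K_p$. Thus equality holds in Theorem \ref{Thm:core}. For $\kappa\geq k$, taking $p=k-2$ gives equality in Conjecture \ref{Conj:N}. Taking $p=k-1$ gives a graph with $(k+1)\delta=n+\kappa+k(k-2)-1$ that violates the conclusion of Conjecture \ref{Conj:Y}.

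We work with finite simple graphs. The number of vertices of a graph $F$ is $|F|$, and the length of a path is its number of edges. A connected graph is \emph{separable} if it has a cut-vertex. An \emph{inner vertex} of an end-block is a vertex other than its cut-vertex. If $H$ is a component of $G-C$, an \emph{$H$-ear} is a path of length at least 2 with both ends on $C$ and all internal vertices in $H$. If $C$ is a longest cycle, an $H$-ear is no longer than either arc of $C$ between its ends.

Section \ref{Sec:App} derives all results on cycles from Theorem \ref{Thm:spread}. Section \ref{Sec:Proof} proves Theorem \ref{Thm:spread}, and Section \ref{Sec:Rem} discusses what remains open.

\section{Applications}\label{Sec:App}
\subsection{A Fan Lemma for spread weightings}
Let $C$ be an oriented longest cycle of $G$, and let $H$ be a component of $G-C$. Let $w$ be a $d$-spread weighting of $H$ of total $W>0$, and suppose that every vertex in its support has at least $r\geq2$ neighbors on $C$.

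Let $a_1,\ldots,a_q$ be the vertices of $C$ with a neighbor in the support, in cyclic order and with indices modulo $q$. Put $\omega_i=\frac12w(N(a_i)\cap V(H))$. Let $C_i$ be the segment of $C$ from $a_i$ to $a_{i+1}$, and let $\ell_i$ be its length. We use this notation in the next subsection as well.

\begin{lemma}\label{Lem:fan}
(i) For $i\neq j$, some $H$-ear from $a_i$ to $a_j$ has length at least $\min\{d+1,\omega_i+\omega_j\}$. In particular, $\ell_i\geq\min\{d+1,\omega_i+\omega_{i+1}\}$.

\noindent(ii) We have $\omega_i\leq W/2$ for all $i$, and $\sum_i(\omega_i+\omega_{i+1})\geq Wr$.
\end{lemma}

\begin{proof}
For (i), apply the definition of $d$-spread to the neighborhoods of $a_i$ and $a_j$ in the support, and add an edge at each end of the path. The first part of (ii) is clear. The second holds because $2\sum_i\omega_i=\sum_{v\in V(H)}w(v)|N(v)\cap V(C)|$.
\end{proof}

This count is a weighted version of one used in \cite{MNZ}. It gives the following theorem. The case in which $d$ is the order of a longest path of $G-C$ is due to Nikoghosyan \cite{N98}.

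\begin{thm}\label{Thm:fan}
Let $C$ be a longest cycle of a 2-connected graph $G$, and let $H$ be a component of $G-C$. If $H$ has a path on $d\geq1$ vertices and no $d$-path-connected block, then $|C|\geq(d+1)(\delta-d+1)$.
\end{thm}

\begin{proof}
Put $r=\delta-d+1$. If $r\leq1$, the bound follows from $|C|\geq\delta+1$. Otherwise apply Theorem \ref{Thm:spread} with $Z$ the set of vertices of degree less than $d$ in $H$, and take a weighting of total $d+1$. Each vertex of $Z$ has at least $r$ neighbors on $C$. Lemma \ref{Lem:fan} gives $\ell_i\geq\omega_i+\omega_{i+1}$ for all $i$, and hence $|C|\geq(d+1)r$.
\end{proof}

To deal with long paths outside $C$, we need the bounds of Jung and Bondy without the restrictions in \cite{MNZ}.

\begin{thm}\label{Thm:JB}
Let $k\geq2$, and let $C$ be a longest cycle of a $k$-connected graph $G$.

\noindent(i) If $G-C$ has a path on $k-1$ vertices, then $|C|\geq k(\delta-k+2)$.

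\noindent(ii) If $G-C$ has a path on $k$ vertices, then $n>(k+1)\delta-k(k-1)$.
\end{thm}

\begin{proof}
Let $H$ be the component of $G-C$ containing the path, and put $m=\delta-k+2\geq2$.

(i) Let $a=\min\{k,m\}$ and $b=\max\{k,m\}$, so that $a+b=\delta+2$. Let $d\geq a-1$ be least such that $H$ has no $d$-path-connected block. Then $H$ has a path on $d$ vertices: this holds by hypothesis if $d=a-1$, and by the minimality of $d$ otherwise. If $d\leq b-1$, Theorem \ref{Thm:fan} gives $|C|\geq(d+1)(a+b-d-1)\geq ab$.

If $d\geq b$, then $H$ has a $(b-1)$-path-connected block $B$. Both $B$ and $C$ have at least $a$ vertices. By Menger's theorem there are $a$ disjoint paths from $B$ to $C$, internally disjoint from both. Any two of their ends on $C$ are joined by an $H$-ear of length at least $b+1$. Hence $|C|\geq a(b+1)$. In both cases $|C|\geq ab=km$.

(ii) The claimed bound is $n\geq(k+1)m-1$. If $|H|\geq m-1$, it follows from (i). Otherwise let $d$ be the order of a longest path of $H$, so that $k\leq d\leq m-2$. Theorem \ref{Thm:fan} gives
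$$n\geq|C|+d\geq(d+1)(k+m-d)-1\geq(k+1)m-1.\qedhere$$
\end{proof}

\subsection{Proof of the conjectures of Nikoghosyan and Yamashita}
The proof of Theorem \ref{Thm:core} has two steps. We first use the total $d+2$ in Theorem \ref{Thm:spread} to move the outside component away from a minimum cut. This is done by exchanging segments of the cycle, in the spirit of Woodall's Hopping Lemma \cite{W}. We then find a vertex on the other side of the cut whose neighbors there are, with few exceptions, extra to the count in Lemma \ref{Lem:fan}.

\medskip\noindent{\bf Proof of Theorem \ref{Thm:core}.}
Put $r=\delta-p+1$, and suppose that $c(G)<(p+2)r-\kappa$. Choose a longest cycle $C$ and a component $H$ of $G-C$ that contains a path on $p$ vertices. Since $H$ has no longer path, Theorem \ref{Thm:fan} gives $c(G)\geq(p+1)r$. Therefore $r>\kappa\geq2$. As $G$ is not complete, it has a vertex cut $S$ of size $\kappa$.

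\begin{claim}\label{Cl:move}
We may choose $C$ and $H$ so that $V(H)\cap S=\emptyset$.
\end{claim}

\begin{proof}
By Theorem \ref{Thm:spread}, $H$ has a $p$-spread weighting of total $p+2$ supported on vertices of degree less than $p$ in $H$. These vertices have at least $r$ neighbors on $C$. Call $C_i$ \emph{tight} if $\ell_i<\omega_i+\omega_{i+1}$. By Lemma \ref{Lem:fan}, a tight segment satisfies
$$\ell_i=p+1<\omega_i+\omega_{i+1}\leq p+2 .$$
Since $|C|<(p+2)r-\kappa$, Lemma \ref{Lem:fan}(ii) shows that more than $\kappa$ segments are tight.

The numbers $2\omega_i$ are integers not exceeding $p+2$. Hence $\omega_i,\omega_{i+1}\geq\frac{p+1}{2}$ whenever $C_i$ is tight. So any two distinct vertices that are ends of tight segments are joined by an $H$-ear of length at least $p+1$. This length is exactly $p+1$, because $H$ has no path on $p+1$ vertices.

For a tight segment $C_i$, let $K_i$ consist of its $p$ internal vertices and of all components of $G-C$ adjacent to them. We first show that $H$ is not among these components. Take an $H$-ear $a_iv_1\cdots v_pa_{i+1}$. Suppose that the internal vertex $x$ of $C_i$ at distance $s$ from $a_i$ along $C_i$ has a neighbor in $H$. Follow a path from $x$ through $H$ until it first meets some $v_e$. This gives $H$-ears from $x$ to $a_i$ and to $a_{i+1}$ of lengths at least $e+1$ and $p-e+2$. Thus $s\geq e+1$ and $p+1-s\geq p-e+2$, which is impossible.

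Next we show that the sets $K_i$ are pairwise disjoint. Otherwise some component $K\neq H$ of $G-C$ is adjacent to internal vertices $x$ and $x'$ of distinct tight segments $C_i$ and $C_j$. Let their distances from $a_i$ and $a_j$ along these segments be $s$ and $s'$. Reversing the orientation of $C$ if necessary, we may assume that $s+s'\leq p+1$. Delete from $C$ the arcs from $a_i$ to $x$ and from $a_j$ to $x'$. Add an $H$-ear of length $p+1$ from $a_i$ to $a_j$ and a $K$-ear from $x$ to $x'$. The result is a cycle longer than $C$, a contradiction.

Hence some $K_i$ avoids $S$. Replace $C_i$ by an $H$-ear of length $p+1$ with the same ends. This gives a longest cycle $C'$. The set $K_i$ induces a component of $G-C'$, and it contains a path on $p$ vertices.
\end{proof}

Fix $C$ and $H$ as in Claim \ref{Cl:move}. By the definition of $p$, no path of $G-C$ has more than $p$ vertices. Now take a $p$-spread weighting of $H$ of total $p+1$, again supported on vertices of degree less than $p$ in $H$. Let $a_i,\omega_i,C_i,\ell_i$ refer to this weighting, and put
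$$\varepsilon_i=\ell_i-\omega_i-\omega_{i+1}.$$
By Lemma \ref{Lem:fan}, $\varepsilon_i\geq0$ and $|C|\geq(p+1)r+\sum_i\varepsilon_i$. We shall reach a contradiction by proving
\begin{equation}\label{eq:excess}
\sum_i\varepsilon_i\geq r-\kappa .
\end{equation}

Let $U$ be the vertex set of a component of $G-S$ that does not contain $H$. No vertex of $U$ lies in $H$ or is adjacent to $H$. In particular, no $a_i$ lies in $U$. The set $U$ meets $C$. Otherwise an end of a longest path in $G[U]$ would have degree at most $p-1+\kappa<\delta$.

A \emph{leg} is a path ending in $U$ and formed as follows. It starts at some $a_i$ and follows $C$, in either direction, for $s\geq1$ edges to an internal vertex $f$ of $C_i$ or $C_{i-1}$, without leaving that segment. It then continues through $t\geq0$ vertices outside $V(C)\cup V(H)$, which form its \emph{tail}. The \emph{value} of the leg is $\omega_i-s+t$.

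Legs exist because $U$ meets $C$. Choose one of maximum value $\sigma$, and let $u\in U$ be its end. By symmetry, we may assume that it starts at $a_1$ and follows $C_1$. We keep the letters $s,t,f$ for this leg. By maximality, every neighbor of $u$ in $U\setminus V(C)$ lies on the tail.

\begin{claim}\label{Cl:other}
For $i\neq1$, the vertex $u$ has at most $\varepsilon_i$ neighbors in $U\cap V(C_i)$.
\end{claim}

\begin{proof}
Let $v$ be such a neighbor, at distance $e$ from $a_i$ along $C_i$. Delete from $C$ the arcs from $a_1$ to $f$ and from $a_i$ to $v$. Add an $H$-ear from $a_1$ to $a_i$ of length at least $\omega_1+\omega_i$, the part of the leg from $f$ to $u$, and the edge $uv$. The result is a cycle. As $C$ is longest, $\omega_1+\omega_i+t+1\leq s+e$. That is,
$$e\geq\sigma+\omega_i+1 .$$
The arc that runs backwards from $a_{i+1}$ to $v$ is itself a leg, so $\omega_{i+1}-(\ell_i-e)\leq\sigma$. That is,
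$$e\leq\sigma+\omega_i+\varepsilon_i .$$
At most $\varepsilon_i$ integers satisfy both inequalities.
\end{proof}

\begin{claim}\label{Cl:own}
Let $\nu$ be the number of neighbors of $u$ in $U$ that lie on $C_1$ or on the tail. Then $\nu+|N(u)\cap S|\leq\varepsilon_1+p-1+\kappa$.
\end{claim}

\begin{proof}
Since $\omega_1+\omega_2\leq p+1$, we have $\ell_1-2\leq\varepsilon_1+p-1$. If $t=0$, then $u$ is one of the $\ell_1-1$ internal vertices of $C_1$. Hence $\nu\leq\ell_1-2$, and we are done.

Let $t\geq1$, and suppose first that $u$ has a neighbor $v\neq f$ on $C_1$. Choose $v$ nearest to $f$ along $C_1$. The tail gives an ear of length $t+1$ from $f$ to $v$. So at least $t$ vertices of $C_1$ lie strictly between $f$ and $v$, and none of them is adjacent to $u$. Again $\nu\leq(t-1)+(\ell_1-1-t)=\ell_1-2$.

Finally, suppose that there is no such $v$. If $f\notin U$, then $\nu\leq t-1\leq p-1$. If $f\in U$, then $\nu\leq p$, and the arc from $a_1\notin U$ to $f$ contains a vertex of $S$. This vertex is not adjacent to $u$, so $|N(u)\cap S|\leq\kappa-1$. The claim follows in both cases.
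\end{proof}

All neighbors of $u$ lie in $U\cup S$. Claims \ref{Cl:other} and \ref{Cl:own} therefore give $\delta\leq\sum_i\varepsilon_i+p-1+\kappa$. This is (\ref{eq:excess}), and Theorem \ref{Thm:core} is proved. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem \ref{Thm:main}.}
We may assume that $G$ is not Hamiltonian. Define $p$ as in Theorem \ref{Thm:core}.

In Conjecture \ref{Conj:N} we have $p\geq k-2$. If $p=k-2$, the required bound is Theorem \ref{Thm:core}. If $p\geq k-1$, Theorem \ref{Thm:JB}(i) gives
$$c(G)\geq k(\delta-k+3)-k\geq k(\delta-k+3)-\kappa .$$

The hypothesis of Conjecture \ref{Conj:Y} is $n\leq(k+1)\delta-\kappa-k(k-2)$. Since $\kappa\geq k$, Theorem \ref{Thm:JB}(ii) shows that $p\leq k-1$. If $p=k-1$, then Theorem \ref{Thm:core} gives
$$n\geq c(G)+p\geq(k+1)(\delta-k+2)-\kappa+k-1=(k+1)\delta-\kappa-k(k-2)+1,$$
a contradiction. Hence $p\leq k-2$. \hfill$\Box$

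\subsection{Other applications of Theorem \ref{Thm:main}}
The condition on paths can be replaced by a condition on the independence number $\alpha$. Part (i) below was known for $k\leq4$ \cite{N81,NN}, and part (ii) for $k\leq3$ \cite{HN,Y}.

\begin{thm}
Let $G$ be a $k$-connected graph.

\noindent(i) If $k\geq3$ and $\alpha\leq\delta-k+4$, then $c(G)\geq\min\{n,\,k(\delta-k+3)-\kappa\}$.

\noindent(ii) If $k\geq2$, $\alpha\leq\delta-k+3$ and $\delta\geq\frac{n+\kappa+k(k-2)}{k+1}$, then $G$ is Hamiltonian.
\end{thm}

\begin{proof}
Suppose that a longest cycle $C$ is not spanning. Let $v$ be an end of a longest path of $G-C$, and let this path have $j$ vertices. Then $v$ has at least $\delta-j+1$ neighbors on $C$. Their successors, together with $v$, form an independent set, since otherwise $C$ could be lengthened. Thus $j\geq\delta-\alpha+2$, and both parts follow from Theorem \ref{Thm:main}.
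\end{proof}

There is also a version for longest paths.

\begin{thm}
Let $k\geq2$, and let $P$ be a longest path of a $k$-connected graph $G$. If $G-P$ contains a path on $k-1$ vertices, then $|P|\geq(k+1)(\delta-k+3)-\kappa-2$.
\end{thm}

\begin{proof}
The graph $G\vee K_1$ has minimum degree $\delta+1$ and connectivity $\kappa+1$. The new vertex closes $P$ into a longest cycle of this graph. Apply Conjecture \ref{Conj:N}, now proved, with $k+1$ in place of $k$.
\end{proof}

\section{Proof of Theorem \ref{Thm:spread}}\label{Sec:Proof}
We use two published results.

\begin{thm}[Li and Ning \cite{LN}]\label{Thm:LN}
Let $x,y$ be distinct vertices of a 2-connected graph $F$. If at least $\frac{|F|-1}{2}$ vertices other than $x,y$ have degree at least $d$, then $F$ has an $(x,y)$-path of length at least $d$.
\end{thm}

\begin{thm}[Bazgan, Li and Wo\'zniak \cite{BLW}]\label{Thm:BLW}
If at least half of the vertices of a graph have degree at least $d$, then the graph has a path of length $d$.
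\end{thm}

The next lemma is the closure argument of Bondy and Chv\'atal \cite{BC}.

\begin{lemma}\label{Lem:closure}
Let $a,b$ be non-adjacent vertices of a graph $F$ with $\deg(a)+\deg(b)\geq|F|+1$. If $F+ab$ has an $(x,y)$-path on $q$ vertices, then $F$ has an $(x,y)$-path on at least $q$ vertices.
\end{lemma}

\begin{proof}
We may assume that the path is $v_1\cdots v_q$ with $a=v_i$ and $b=v_{i+1}$. If $a$ and $b$ have a common neighbor off the path, insert it between them. Otherwise their numbers of neighbors on the path add up to at least $q+1$. The sets $\{j<q:av_j\in E(F)\}$ and $\{j<q:bv_{j+1}\in E(F)\}$ both avoid $i$, and their sizes add up to at least $q-1$. So they share an element $j$. Replace $ab$ and $v_jv_{j+1}$ by $av_j$ and $bv_{j+1}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm:spread}.}
If $d=1$, then $H$ is a single vertex, and we give it weight 3. If $d=2$, then $H$ is a tree, since every 2-connected graph is 2-path-connected. We give weight 2 to each of two leaves. These weightings have total $d+2$, and we may lower them to total $d+1$.

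Now fix $d\geq3$. Choose a counterexample $(H,Z)$ with as few vertices as possible and, subject to this, as many edges as possible. In this proof, $n$ denotes $|H|$. Call $H$ \emph{short} if it has no path on $d+1$ vertices. The \emph{required total} is $d+2$ if $H$ is short and $d+1$ otherwise. By assumption, no $d$-spread weighting supported in $Z$ has the required total. Fix a path $P$ on exactly $d$ vertices.

\setcounter{claim}{0}
\begin{claim}\label{Cl:reduce}
Let $H'$ be a proper connected induced subgraph of $H$ that contains a path on $d$ vertices. Let $D$ be the set of vertices of $V(H')\setminus Z$ with a neighbor outside $H'$. Then there is no family of disjoint paths $L_v$, $v\in D$, such that $L_v$ runs from $v$ to $Z$ and meets $H'$ only in $v$.
\end{claim}

\begin{proof}
Suppose that such a family exists, and put $Z'=(Z\cap V(H'))\cup D$. Every vertex of $H'$ outside $Z'$ has degree at least $d$ in $H'$.

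The graph $H'$ has no $d$-path-connected block $B'$. Indeed, $B'$ would lie in a 2-connected block of $H$. Any two vertices of that block can be joined to $B'$ by disjoint paths, so that block would be $d$-path-connected too.

If $H$ is short, so is $H'$. By minimality, $H'$ therefore has a $d$-spread weighting of the required total, supported in $Z'$. Move the weight of each $v\in D$ to the other end of $L_v$. Distinct vertices of $Z'$ correspond to distinct vertices of $Z$, and paths between them extend along the $L_v$. The new weighting is thus $d$-spread in $H$, a contradiction.
\end{proof}

\begin{claim}\label{Cl:cut}
If $v$ is a cut-vertex of $H$ and $K$ is a component of $H-v$, then $H-K$ has no path on $d$ vertices.
\end{claim}

\begin{proof}
The component $K$ contains all inner vertices of some end-block $B'$ of $H$. Suppose that none of them lies in $Z$. Then they all have degree at least $d$ in $B'$, so $|B'|\geq d+1\geq4$. If $|B'|=4$, then $B'=K_4$ and $d=3$. If $|B'|\geq5$, then $|B'|-3\geq\frac{|B'|-1}{2}$, so Theorem \ref{Thm:LN} applies to every pair of vertices of $B'$. In either case $B'$ is $d$-path-connected, a contradiction.

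Hence $K$ meets $Z$, and there is a path from $v$ through $K$ to $Z$. Now apply Claim \ref{Cl:reduce} with $H'=H-K$.
\end{proof}

\begin{claim}\label{Cl:link}
There are $|Z|$ disjoint paths from $Z$ to $P$, each meeting $P$ only in its last vertex.
\end{claim}

\begin{proof}
By Menger's theorem, there is a set $M$ meeting every path from $Z$ to $P$, together with $|M|$ disjoint paths from $Z$ to $P$. Each of these paths contains exactly one vertex of $M$.

Suppose that $|M|<|Z|$. Let $O$ be the union of the components of $H-M$ that meet $Z$. Then $O$ is non-empty and disjoint from $P$. Let $H'$ be the component of $H-O$ containing $P$. A vertex $v$ of $H'$ with a neighbor outside $H'$ has a neighbor in $O$, so it belongs to $M$. The part before $v$ of the path through $v$ lies in $O$. These initial parts contradict Claim \ref{Cl:reduce}.
\end{proof}

Fix paths as in Claim \ref{Cl:link}. The last vertex of the path starting at $z\in Z$ is the \emph{foot} of $z$. A vertex of $Z\cap V(P)$ is its own foot. Since the feet are distinct, $|Z|=d-s$ for some $s\geq0$. The following observation is the counting argument of \cite[Lemma 3.1]{MNZ}, applied to the feet.

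\begin{fact}\label{Fact:feet}
If $X,Y\subseteq Z$ are non-empty and $|X\cup Y|\geq2$, then some $(X,Y)$-path contains at least $\frac{|X|+|Y|}{2}$ feet.
\end{fact}

\begin{proof}
Number the feet consecutively along $P$. Let $i\leq i'$ be the extreme numbers for $X$, and let $j\leq j'$ be those for $Y$. Then $(i'-j)+(j'-i)\geq|X|+|Y|-2$. The larger of the two differences is positive, and we may assume that it is $i'-j$. The subpath of $P$ between these two feet, extended by their paths to $Z$, is as required.
\end{proof}

We next describe the weighting that we intend to use. Call a set $T\subseteq Z$ \emph{suitable} in either of the following cases:
\begin{itemize}
\item $H$ is not short and $|T|=s+1$;
\item $H$ is short, and $T$ consists of the two ends of $P$ and $s$ further vertices.
\end{itemize}
In the second case the ends of $P$ do belong to $Z$, since all their neighbors lie on $P$. For a suitable $T$, give weight 2 to the vertices of $T$ and weight 1 to the other vertices of $Z$. This weighting has the required total, so it is not $d$-spread. Hence there are non-empty $X,Y\subseteq Z$ such that, with
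$$m=\frac{|X|+|Y|}{2},\qquad\tau=\frac{|X\cap T|+|Y\cap T|}{2},$$
\begin{equation}\label{eq:bad}
\text{every $(X,Y)$-path has fewer than $\min\{d,\,m+\tau-1\}$ vertices.}
\end{equation}

Since all weights are at most 2, we have $|X\cup Y|\geq2$. Fact \ref{Fact:feet} then gives $\tau>1$. Also, $P$ is not an $(X,Y)$-path. So if $H$ is short, the ends of $P$ contribute at most 2 to $|X\cap T|+|Y\cap T|$. Whether or not $H$ is short, we obtain
\begin{equation}\label{eq:tau}
1<\tau\leq s+1 .
\end{equation}
If $s=0$, a suitable set exists and (\ref{eq:tau}) is impossible. Thus $s\geq1$.

Put $A=V(H)\setminus Z$. This set is non-empty, and its vertices have degree at least $d$. Write
$$n=d+t,\qquad h=|A|=s+t,$$
where $t\geq1$. Each vertex of $A$ is non-adjacent to at most $t-1$ other vertices.

\begin{claim}\label{Cl:order}
We have $n\leq2d-1$. If $H$ is short, then $|Z|\geq h+1$.
\end{claim}

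\begin{proof}
If $H$ is short, Theorem \ref{Thm:BLW} gives $h<n/2$, and both statements follow. Assume that $H$ is not short.

Suppose that $H$ has a cut-vertex $v$. Let $K$ be a component of $H-v$, and put $H_1=H[V(K)\cup\{v\}]$ and $H_2=H-K$. By Claim \ref{Cl:cut}, neither graph has a path on $d$ vertices. Applying Theorem \ref{Thm:BLW} to both gives
$$h\leq\frac{|H_1|-1}{2}+\frac{|H_2|-1}{2}+1=\frac{n+1}{2}.$$
Hence $n\leq2|Z|+1\leq2d-1$.

Finally, suppose that $H$ is 2-connected and $n\geq2d$. Then $h>n/2$. By Theorem \ref{Thm:LN}, any two vertices of $Z$ are joined by a path of length at least $d$. So every weighting supported in $Z$ with weights at most 2 is $d$-spread. Since $H$ is not $d$-path-connected, Theorem \ref{Thm:LN} also gives $|Z|\geq\frac{n-2}{2}\geq d-1$. As $2(d-1)\geq d+1$, one of these weightings has total $d+1$, a contradiction.
\end{proof}

\begin{claim}\label{Cl:clique}
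The set $A$ is a clique, and the block $B$ containing it has at least $d+1$ vertices.
\end{claim}

\begin{proof}
Suppose that $a,b\in A$ are non-adjacent. Their degree sum is at least $2d\geq n+1$, so they have at least three common neighbors. Hence the blocks of $H+ab$ have the same vertex sets as those of $H$. By Lemma \ref{Lem:closure}, adding $ab$ does not change the length of a longest path between any two vertices. So $(H+ab,Z)$ is a counterexample with more edges, a contradiction. Thus $A$ is a clique. As $h\geq2$, it lies in a unique block $B$.

Let $v\in V(B)$ be a cut-vertex of $H$. By Claim \ref{Cl:cut}, $P$ meets every component of $H-v$. So an end of $P$ lies in a component of $H-v$ disjoint from $B$. Such components are disjoint for different $v$, and therefore $B$ contains at most two cut-vertices.

If $h\geq3$, some vertex of $A$ is not a cut-vertex, and all its neighbors lie in $B$. If $h=2$, then $t=1$ and both vertices of $A$ are adjacent to all other vertices, so $B=H$. In both cases $|B|\geq d+1$.
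\end{proof}

\begin{claim}\label{Cl:long}
Any two distinct vertices $x,y$ of $B$ are joined by a path on at least $\min\{d,2h-2\}$ vertices. If $s\geq2$, they are joined by a path on at least $\min\{d+1,2h-2\}$ vertices.
\end{claim}

\begin{proof}
The block $B$ is 2-connected, so it has two disjoint paths from $\{x,y\}$ to the clique $A$. Hence some $(x,y)$-path contains $A$. Let $R$ be a longest such path, and let $E_0$ be the set of its edges with both ends in $A$. If $|E_0|\leq1$, then $|R|\geq2h-2$. So assume that $|E_0|\geq2$ and that $g=d-|R|\geq0$. It suffices to show that $g=0$ and $s=1$.

Put $O=V(H)\setminus V(R)$, so that $|O|=t+g$. For $b\in A$, let $\mu(b)$ be the number of other vertices of $R$ that are not adjacent to $b$. Then
\begin{equation}\label{eq:off}
|N(b)\cap O|\geq d-(|R|-1-\mu(b))=g+1+\mu(b).
\end{equation}
Orient $R$, and write $b^+$ for the successor of $b$. Choose the orientation so that
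$$\sum_{bb^+\in E_0}\mu(b)\geq\sum_{bb^+\in E_0}\mu(b^+).$$
Choose $aa^+\in E_0$ to minimize $\mu_0=\mu(a)+\mu(a^+)$. Let $A_0$ be the set of $b\in A$ that have a successor and satisfy $b^+\in N[a]\cap N[a^+]$. Then $|A_0|\geq h-1-\mu_0$. Moreover, $A_0$ contains the first vertex of every edge of $E_0$. Therefore
\begin{equation}\label{eq:A0}
|A_0|\geq2,\qquad\sum_{b\in A_0}\mu(b)\geq\frac{|E_0|\mu_0}{2}\geq\mu_0 .
\end{equation}

We show that distinct vertices $b,c\in A_0$ have no common neighbor $o\in O$. Suppose that they do. Close $R$ into a cycle with an auxiliary edge between $x$ and $y$. Delete $bb^+$ and $cc^+$, and add $bo$ and $oc$. This gives a path $R'$ from $b^+$ to $c^+$ with vertex set $V(R)\cup\{o\}$.

If $b^+$ and $c^+$ are adjacent, add the edge between them. Otherwise neither belongs to $\{a,a^+\}$, both are adjacent to $a$ and $a^+$, and $aa^+$ is an edge of $R'$. In that case delete $aa^+$, and join each end of $R'$ to whichever of $a,a^+$ lies in the other part. Either way we obtain a cycle on $V(R)\cup\{o\}$ through the auxiliary edge. Removing that edge contradicts the choice of $R$.

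The sets $N(b)\cap O$ with $b\in A_0$ are thus disjoint. By (\ref{eq:off}) and (\ref{eq:A0}),
$$t+g\geq|A_0|g+|A_0|+\mu_0\geq2g+h-1=2g+s+t-1 .$$
Hence $g+s\leq1$, as required.
\end{proof}

The \emph{projection} of a vertex of $H$ is the unique vertex of $B$ nearest to it. If two vertices have distinct projections, every path between these projections extends to a path between the two vertices.

\begin{claim}\label{Cl:T}
There is a suitable set $T$ whose vertices have distinct projections.
\end{claim}

\begin{proof}
Suppose first that $H$ is short. At most $t-1$ vertices lie outside $B$, so Claim \ref{Cl:order} gives $|Z\cap V(B)|\geq s+2$. The ends of $P$ have distinct projections. Otherwise their common projection $v$ would be a cut-vertex, and $P$ would miss the component of $H-v$ containing $B-v$, contrary to Claim \ref{Cl:cut}. Take the ends of $P$ and $s$ vertices of $Z\cap V(B)$ other than their projections.

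If $H$ is not short, it suffices to show that $|Z\cap V(B)|\geq s+1$. If $H$ is separable, then $B$ has no path on $d$ vertices by Claim \ref{Cl:cut}. Claim \ref{Cl:long} then gives $2h-2\leq d-1$, and so
$$|Z\cap V(B)|\geq d+1-h\geq h\geq s+1 .$$

It remains to consider $B=H$. If $s=1$, then $|Z|=d-1\geq2$. Let $s\geq2$. Since $H$ is not $d$-path-connected, Claim \ref{Cl:long} gives $2h-2\leq d$. Thus $|Z|=d-s\geq s+2t-2$, and we are done unless $t=1$ and $|Z|=s$. In that case $H$ has $d+1$ vertices and contains $K_{s+1}\vee\overline{K_s}$ as a spanning subgraph. Any two vertices are then joined by a Hamilton path. So $H$ is $d$-path-connected, a contradiction.
\end{proof}

Take $T$ as in Claim \ref{Cl:T}, and let $X,Y,m,\tau$ satisfy (\ref{eq:bad}) and (\ref{eq:tau}) for this set. Note that $m+\tau-1\leq m+s$.

\medskip\noindent{\bf Case A.} $m\leq2t-1$.

Since $\tau>1$, one of $X$ and $Y$ contains two vertices of $T$. Hence there are $x\in X$ and $y\in Y$ with distinct projections. By Claim \ref{Cl:long}, they are joined by a path on at least $\min\{d,2h-2\}$ vertices. But $2h-2\geq2t-1+s\geq m+s$, contrary to (\ref{eq:bad}).

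\medskip\noindent{\bf Case B.} $m>2t-1$.

By Fact \ref{Fact:feet}, some $(X,Y)$-path $Q$ contains at least $m$ feet. In particular $|Q|\geq2t$, so $Q$ has $t$ disjoint edges. Only $t$ vertices lie outside $P$, so at most $t$ feet lie outside $Z$. Thus $Q$ contains at least $m-t$ vertices of $Z$.

A vertex of $A\setminus V(Q)$ has at most $t-1$ non-neighbors on $Q$. It is therefore adjacent to both ends of some edge of $Q$ and can be inserted there. Repeating this, we obtain an $(X,Y)$-path containing $V(Q)\cup A$. This path has at least $m-t+h=m+s$ vertices, again contrary to (\ref{eq:bad}).

\medskip
Both cases are impossible, which proves Theorem \ref{Thm:spread}. \hfill$\Box$

\section{Concluding remarks}\label{Sec:Rem}
All our results on cycles are stated for the minimum degree. Bondy's original conjecture \cite{B} assumes only that every $k+1$ independent vertices have degree sum at least $n+k(k-1)$, and Conjecture \ref{Conj:Y} has a similar analogue. We do not prove these degree-sum statements. They allow all vertices outside the cycle to have small degree, and Lemma \ref{Lem:fan} then gives little.

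For $p\leq\delta-\kappa+1$, the example in the introduction shows that Theorem \ref{Thm:core} is the best possible bound in terms of $p$, $\delta$ and $\kappa$. We have not determined the best bound for larger $p$. A conjecture of Nikoghosyan \cite[Conjecture 5]{N10} predicts $c(G)\geq\frac{\kappa(p+1)(\delta+2)}{p+1+\kappa}$ for $p\geq\kappa$. One possible approach is a version of Theorem \ref{Thm:spread} in which the total grows with the order of a longest path while the degree threshold stays fixed.

\end{document}
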